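\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\title{Log Crepant Toroidal Maps and Derived Categories in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper determines the dimensions in which every log crepant toroidal
birational map between complete varieties is accompanied by an equivalence of
derived categories.

Kawamata proved in \cite{LC}~Theorem~4.2 that a log crepant divisorial
contraction or flop of quasi-smooth toroidal pairs induces a derived
equivalence of the associated stacks.
That theorem does not require the varieties to be projective, and one would
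like to extend it from these elementary maps to all log crepant toroidal
birational maps.
For quasi-projective pairs, this is the toroidal case of
\cite{LC}~Conjecture~2.2, the logarithmic form of the conjecture that
$K$-equivalent varieties are derived equivalent (\cite{BO}, \cite{DK}).

Our main result is that the extension fails in every dimension $n \ge 4$,
already for smooth complete varieties with zero boundary
(Theorem~\ref{counter}).
In particular, {\em $K$-equivalent smooth complete fourfolds need not be
derived equivalent}.
We also show that this is sharp in two ways.
The extension is true for complete varieties of dimension at most $3$, and for
projective varieties of dimension $4$ (Theorem~\ref{positive}).

The examples are not projective, so they do not contradict the conjecture as
it is stated in \cite{LC}.
They show that its projectivity hypothesis is needed from dimension $4$ on.
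We do not decide the projective toroidal case in dimension at least $5$, nor
the case of non-toroidal maps between projective fourfolds.

For smooth projective threefolds, the conjecture follows from
\cite{Bridgeland} and \cite{DK}.
The projective toric case is stated in all dimensions in
\cite{LC}~Corollary~4.5 and in \cite{III}.
We do not use it, for the reason given in Remark~\ref{last}.
N.~Zhang and S.~Zhang \cite{ZZ} recently disproved the companion conjecture
that an inequality of canonical divisors gives a fully faithful functor.
Like theirs, our obstruction comes from the Euler pairing of objects supported
on a fiber, but their inequalities are strict.

In \S 2, we fix the terminology and recall Kawamata's theorem.

In \S 3, we construct the examples from two triangulations of a twisted
hexagonal prism, a relative of Sch\"onhardt's polyhedron \cite{Sch}.
A derived equivalence would give an isometry of positive definite lattices of
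rank $6$, and the isometry would force $4 \equiv \pm 1 \pmod{15}$.
To localize the equivalence we adapt arguments of Toda \cite{Toda},
Bridgeland and Maciocia \cite{BM}, and Rouquier \cite{Rouquier}.

In \S 4, we prove the positive result by moving an ample divisor of one
variety linearly to an ample divisor of the other.
The intermediate models are algebraic spaces.
The procedure is modeled on Shewchuk's flip algorithm for constrained regular
triangulations \cite{Shewchuk} and, in dimension $3$, on Koll\'ar's analytic
flops \cite{Kollar}.

\section{Toroidal birational maps}

We work over $\mathbb{C}$, and functors are exact and $\mathbb{C}$-linear.
We write $D(X) = D^b(\text{Coh}(X))$.
The toric variety of a fan $\Sigma$ is denoted by $T_{\Sigma}$, and that of a
cone $\sigma$ by $T_{\sigma}$.
A cone $\tau$ has the orbit $O(\tau)$ with closure $V(\tau)$, and a ray $v$
has the divisor $D_v$.

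\begin{Defn}\label{def}
A normal variety $X$ with a reduced divisor $\bar B$ is {\em toroidal} if it
is analytically locally a toric variety with its boundary.
It is {\em quasi-smooth} if these toric varieties are simplicial, and
{\em without self-intersection} if the components of $\bar B$ are normal.
A {\em toroidal pair} $(X,B)$ has in addition a divisor $B$ supported on
$\bar B$ with coefficients of the form $1-1/r$, $r \in \mathbb{Z}_{>0}$.
A quasi-smooth toroidal pair has an associated smooth Deligne-Mumford stack
$\mathcal{X}$ (\cite{LC}~Definition~2.1).

A {\em toroidal modification} is a proper birational morphism which is given
locally on the target by a subdivision of a cone.
A birational map $f: (X,B) \dashrightarrow (Y,C)$ is {\em toroidal} if
$f = \nu \circ \mu^{-1}$ for toroidal modifications $\mu: W \to X$ and
$\nu: W \to Y$ from one toroidal variety $W$.
It is {\em log crepant} if $\mu^*(K_X+B) = \nu^*(K_Y+C)$.

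We call $f$ {\em elementary} if there are toroidal modifications
$X \to Z \leftarrow Y$ such that, locally on $Z$, either $f$ is an isomorphism
or $X$ and $Y$ are given by the two triangulations of a set of $d+1$ vectors
spanning a $d$-dimensional cone.
\end{Defn}

\begin{Thm}[\cite{LC}~Theorem~4.2]\label{elementary}
Let $f$ be an elementary log crepant map of quasi-smooth toroidal pairs.
Then pull-back and push-forward through the normalized fiber product give an
equivalence $D(\mathcal{Y}) \to D(\mathcal{X})$.
\end{Thm}

The functor and its adjoint commute with \'etale base change on $Z$.
Hence the theorem also holds for algebraic spaces.

\section{Non-projective case}

\begin{Thm}\label{counter}
For every $n \ge 4$, there are smooth complete varieties $X$ and $X'$ of
dimension $n$, toroidal without self-intersection, and a crepant toroidal
birational map $X \dashrightarrow X'$, such that $D(X)$ and $D(X')$ are not
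equivalent.
\end{Thm}

\begin{proof}
We assume $n = 4$ until the last step.

\vskip 1pc

(1) {\em Two fans.}
Identify $\mathbb{Z}^2 \times \mathbb{Z}$ with the set of points of height $1$
in $N = \mathbb{Z}^4$, and identify a simplex with the cone over it.
Put $u_0 = (1,0)$, $u_1 = (0,1)$ and $u_{i+1} = u_i - u_{i-1}$.
The $u_i$, $i \in \mathbb{Z}/6$, are the vertices of a hexagon.
Put
\[
o = (0,0), \qquad p = (0,1),
\]
\[
a_i = (u_i,-2), \quad q_i = (u_i,-1), \quad r_i = (u_i,2), \quad
b_i = (u_i,3).
\]
The following relations hold in $N$:
\begin{align}
q_{i-1} + q_{i+1} + p &= q_i + 2o, \label{R1} \\
o + r_{i-1} + q_{i+1} &= q_i + 2p, \label{R2} \\
q_{i-1} + b_{i-2} + p &= q_i + 2r_{i-2}, \label{R3} \\
r_{i-2} + r_{i-1} + p &= q_i + 2b_{i-2}. \label{R4}
\end{align}
Let $\Sigma$ consist of the following $36$ unimodular tetrahedra and their
faces:
\begin{equation}\label{tetra}
\begin{split}
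&o\,p\,q_iq_{i+1}, \qquad p\,q_iq_{i+1}r_{i-1}, \qquad o\,q_{i-1}q_ia_i, \\
&q_ib_{i-2}\,p\,r_{i-2}, \qquad q_ib_{i-2}\,p\,r_{i-1}, \qquad
q_ib_{i-2}\,r_{i-2}r_{i-1}.
\end{split}
\end{equation}
The involution $\kappa: (u_i,z) \mapsto (u_{-i},1-z)$ of $N$ exchanges $o$
with $p$, $q_i$ with $r_{-i}$, and $a_i$ with $b_{-i}$.
Put $\Sigma' = \kappa\Sigma$.

We claim that $\Sigma$ and $\Sigma'$ triangulate the same polyhedron $Q$ and
agree on its boundary.
Take $p$ as the origin of $\mathbb{Z}^2 \times \mathbb{Z}$ for a moment, and
let $e = (0,1)$ be the vertical vector.
The $24$ triangles
\[
(o,q_{i+1},q_i), \quad (q_i,q_{i+1},r_{i-1}), \quad (r_{i-1},q_{i+1},r_i),
\quad (r_{i-1},r_i,e)
\]
form an oriented sphere, and their determinants are $1,1,2,1$.
The ray through $o$ lies only in the first six cones, which wind around it
once.
So the $24$ cones form a complete fan.
Hence the tetrahedra joining $p$ to the first $18$ triangles triangulate a
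ball.
Its boundary consists of these $18$ triangles and the $p\,r_{i-1}r_i$, and is
invariant under $\kappa$.
The tetrahedron $p\,r_ir_{i+1}b_i$ lies in the cone spanned by
$r_i,r_{i+1},e$, since $b_i = r_i+e$.
Attaching these six tetrahedra and their images under $\kappa$ to the ball, we
obtain a $\kappa$-invariant polyhedron $Q$.
By (\ref{R4}), the union of $p\,r_{i-2}r_{i-1}q_i$ and
$p\,r_{i-2}r_{i-1}b_{i-2}$ is triangulated by the second line of
(\ref{tetra}), with the same boundary.
This proves the claim.

No vertex is interior to $Q$.
The interior edges of $\Sigma$ are $op$, $pq_i$ and $q_ib_{i-2}$, and the edge
$op$ also belongs to $\Sigma'$.

\vskip 1pc

(2) {\em Intersection numbers.}
The compact invariant surfaces in $T_{\Sigma}$ are $A = V(op)$,
$S_i = V(pq_i)$ and $R_i = V(q_ib_{i-2})$.
We have
\begin{equation}\label{gram}
R_i^2 = 2, \quad R_i \cdot S_i = -1, \quad S_i \cdot S_{i+1} = -2, \quad
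S_i^2 = 4,
\end{equation}
and the other pairs among the $S_i$ and $R_i$ are disjoint.
Indeed, by (\ref{R4}), $R_i \cong \mathbb{P}^2$ and the divisors
$D_p,D_{q_i},D_{b_{i-2}}$ have degrees $1,-1,-2$ on it.
This gives the first two numbers.
The third is $D_p \cdot V(pq_iq_{i+1})$, which is read from (\ref{R2}).
On $S_0$ we have $D_{q_0} \sim D_{r_{-2}} + D_{b_{-2}} - D_{q_1}$.
The degrees of $D_p$ on these three curves are $1,1,-2$ by (\ref{R3}),
(\ref{R4}) and (\ref{R2}), so $S_0^2 = 4$.

Put $s = \sum_{i \in \mathbb{Z}/6} (-1)^i(2S_i+R_i)$.
By (\ref{gram}) and the rotational symmetry,
\begin{equation}\label{fifteen}
A \cdot s = 0, \quad R_i \cdot s = 0, \quad S_i \cdot s = (-1)^i \, 15.
\end{equation}
Let $s' = \kappa s$ be the corresponding cycle on $T_{\Sigma'}$.

The boundary edge $\tau_0 = r_{-1}r_0$ defines surfaces
$G \subset T_{\Sigma}$ and $G' \subset T_{\Sigma'}$.
In $\Sigma$ it lies only in the tetrahedron $q_1b_{-1}r_{-1}r_0$.
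So $G$ meets $R_1$ transversally at one point and misses the other compact
surfaces.
On the other hand, $\kappa G' = V(q_0q_1)$ misses the $R_i$ and meets only
$S_0$ and $S_1$ among the $S_i$, with intersection numbers $-1$ and $1$ by
(\ref{R2}).
Therefore
\begin{equation}\label{onefour}
G \cdot s = -1, \qquad G' \cdot s' = -4.
\end{equation}

\vskip 1pc

(3) {\em The varieties $X$ and $X'$.}
Let $\iota$ be the involution obtained by composing the half turn
$(u,z) \mapsto (-u,z)$ with the value at $-1$ of the one-parameter subgroup
$o \in N$.
It acts on $T_{\Sigma}$ and $T_{\Sigma'}$ and adds $3$ to the indices.
It changes the sign of the monomial volume form, because $o$ has height $1$.

Let $\sigma$ be the cone over the convex hull of $Q$, a hexagonal prism.
Then $T_{\sigma}$ is Gorenstein, hence canonical.
Let $Z$ be an $\iota$-equivariant projective toric completion of $T_{\sigma}$.
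Passing to the canonical modification, we may assume that $Z$ has canonical
singularities.

Take a toric completion $Y_0$ of $T_{\Sigma}$, the closure of $T_{\Sigma}$ in
$Y_0 \times \iota Y_0 \times Z$, and an equivariant resolution of this
closure.
Then subdivide at their barycenters all cones of dimension at least $2$ which
are not in $\Sigma$, in decreasing order of dimension.
We obtain a smooth complete toric variety $Y \supset T_{\Sigma}$ with an
$\iota$-equivariant birational morphism to $Z$.
Replacing $\Sigma$ by $\Sigma'$ in its fan gives $Y'$.
Let $Y^{\circ}$ be the part of $Y$ over $T_{\sigma}$ with the support of
$K_{Y/Z}$ removed, and define $Y'^{\circ}$ in the same way.
The barycenters have positive discrepancies over $Z$, so the fan of
$Y^{\circ}$ consists of $\Sigma$ and some isolated rays.

No cone of $Y$ contains two rays exchanged by $\iota$.
Hence the fixed locus $F$ of $\iota$ has normal crossings with the boundary,
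and it has codimension $2$ in each orbit that it meets.
The map $Y \dashrightarrow Y'$ is an isomorphism near $F$, because the only
invariant cones of $\Sigma$ and $\Sigma'$ are the faces of $op$.
The codimension of $F \cap Y^{\circ}$ is odd, by the action on the volume
form, so it is $3$.

Any two points of a toric variety lie in an affine open subset
(\cite{Wlodarczyk}), and the same is then true for a blow-up.
So $Y_1 = (\text{Bl}_FY)/\iota$ is a smooth complete variety.
The image of the toric boundary has simple normal crossings.
The relative canonical divisor of $Y_1 \to Z/\iota$ is effective, and over
$T_{\sigma}/\iota$ the complement of its support is
$(Y^{\circ} \setminus F)/\iota$.

Let $H$ be a sufficiently ample divisor on $Z/\iota$.
Then $K_Z+H$ has a section $\eta$ with $\iota^*\eta = -\eta$ which does not
vanish at the vertex of $T_{\sigma}$.
Let $\bar Z \to Z/\iota$ be the double cover branched along a general member
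of $\vert 2H \vert$.
It has canonical singularities and an ample canonical divisor, so its
automorphism group is finite.
Let $z_0 \in \bar Z$ be a general point, and let $X$ be the blow-up of the
smooth variety $Y_1 \times_{Z/\iota} \bar Z$ at the point over $z_0$.
Define $X'$ from $Y'$ in the same way, and let $\pi: X \to \bar Z$ and
$\pi': X' \to \bar Z$ be the natural morphisms.

Near the locus where it is not an isomorphism, $X \dashrightarrow X'$ is a
free quotient of the toric map $T_{\Sigma} \dashrightarrow T_{\Sigma'}$.
So it is toroidal and crepant.
Both varieties have the canonical model $\bar Z$.
The stable base loci of $K_X$ and $K_{X'}$ are the supports $\Delta$ of
$K_{X/\bar Z}$ and $\Delta'$ of $K_{X'/\bar Z}$.

\vskip 1pc

(4) {\em Localization of an equivalence.}
Suppose that $D(X) \cong D(X')$.
An equivalence between smooth proper varieties is a Fourier-Mukai functor
(\cite{Olander}).
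Let $\mathcal{P}$ be its kernel.
The Serre functors give an isomorphism
$\theta: \mathcal{P} \otimes \text{pr}_1^*\omega_X \to
\mathcal{P} \otimes \text{pr}_2^*\omega_{X'}$.
We have
$\text{Hom}(\mathcal{P}, \mathcal{P} \otimes \text{pr}_1^*\omega_X^m)
= H^0(X,\omega_X^m)$, and likewise for $X'$.
Hence the rule
\[
\theta^m \circ \text{pr}_1^*w = \text{pr}_2^*\alpha(w)
\]
defines an automorphism $\alpha$ of the canonical ring of $\bar Z$
(cf.\ \cite{LC}~Theorem~3.1 and \cite{Toda}).
The sections $w$ and $\alpha(w)$ have the same zeros on
$\text{Supp}\,\mathcal{P}$.
So, for $(x,x') \in \text{Supp}\,\mathcal{P}$, we have $x \in \Delta$ if and
only if $x' \in \Delta'$.
If $x \not\in \Delta$, then $\pi'(x') = \bar{\alpha}(\pi(x))$ for the induced
automorphism $\bar{\alpha}$ of $\bar Z$.

The support surjects onto both factors, so $\bar{\alpha}$ preserves the set
$\pi(X \setminus \Delta) = \pi'(X' \setminus \Delta')$.
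The complement of this set is the union of $z_0$ and a nowhere dense
constructible set which does not depend on $z_0$.
Since $z_0$ is general and $\text{Aut}(\bar Z)$ is finite, $\bar{\alpha}$
fixes $z_0$ and is therefore the identity.
Thus $\alpha$ is a scalar in each degree.
We rescale $\theta$ so that $\alpha(\eta^2) = \eta^2$.

Choose $z \in \bar Z$ over the vertex.
Let $U$ be a neighborhood of $z$ defined by the non-vanishing of a
pluricanonical section.
We take it so small that it is \'etale over $T_{\sigma}/\iota$, that $\eta^2$
has no zero on it, and that it contains neither $z_0$ nor the other point over
the vertex.
Put
\[
\tilde U = (Y^{\circ} \setminus F) \times_{Z/\iota} U, \qquad
\tilde U' = (Y'^{\circ} \setminus F) \times_{Z/\iota} U.
\]
There are \'etale double covers
$c: \tilde U \to \pi^{-1}(U) \setminus \Delta$ and
$c': \tilde U' \to \pi'^{-1}(U) \setminus \Delta'$.
The restriction of $\mathcal{P}$ to the product of their targets is an
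invertible kernel whose support is proper over both factors.
The functions on $U$ act on it in the same way from both sides.

We lift it as in \cite{BM}.
Trivialize the canonical bundles of $\tilde U$ and $\tilde U'$ by $\eta$.
Then $\theta$ becomes an involution of $(c \times c')^*\mathcal{P}$ which
changes sign under $(\iota,1)$ and under $(1,\iota)$.
Let $\mathcal{Q}$ be the direct summand on which $\theta = 1$.
We have
\[
(\iota,\iota)^*\mathcal{Q} \cong \mathcal{Q}, \qquad
(c \times c')^*\mathcal{P} = \mathcal{Q} \oplus (1,\iota)^*\mathcal{Q}.
\]
The second formula shows that the adjunction morphism
$(c \times 1)^*\mathcal{P} \to (1 \times c')_*\mathcal{Q}$ is an isomorphism.
Lift the inverse of $\mathcal{P}$ in the same way, and let $\mathcal{K}$ be
the convolution of the two lifts on $\tilde U \times \tilde U$.
Then $(1 \times c)_*\mathcal{K}$ is the structure sheaf of the graph of $c$.
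So $\mathcal{K}$ is the structure sheaf of the graph of the identity or of
$\iota$.
The same holds in the other order.
Hence $\mathcal{Q}$ is invertible, and it defines an equivalence
\[
\Phi: D(\tilde U) \to D(\tilde U'), \qquad
\Phi \circ \iota_* \cong \iota_* \circ \Phi.
\]
The support of $\mathcal{Q}$ lies in $\tilde U \times_U \tilde U'$.
Replacing $\mathcal{Q}$ by $(1,\iota)^*\mathcal{Q}$ if necessary, we may
assume that the graph of the toric birational map is one of its components.

\vskip 1pc

(5) {\em The support of $\mathcal{Q}$.}
The Lie algebra of the torus acts on $\tilde U$ and $\tilde U'$, since they
are \'etale over toric varieties.
We show that $\text{Supp}\,\mathcal{Q}$ is invariant under the diagonal
action.
By the Hochschild-Kostant-Rosenberg theorem and the invertibility of
$\mathcal{Q}$,
\[
H^0(\mathcal{T}_{\tilde U}) \oplus H^1(\mathcal{O}_{\tilde U}) \cong
\text{Ext}^1(\mathcal{Q},\mathcal{Q}) \cong
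H^0(\mathcal{T}_{\tilde U'}) \oplus H^1(\mathcal{O}_{\tilde U'}).
\]
Here vector fields act by contraction with the Atiyah class, and
$H^1(\mathcal{O})$ acts by multiplication.
So for each $\xi$ in the Lie algebra there is a vector field $\xi'$ on
$\tilde U'$ such that the contraction of the Atiyah class with $(\xi,\xi')$
vanishes on every affine open subset.
There the cohomology sheaves of $\mathcal{Q}$ have connections along
$(\xi,\xi')$, and their annihilators are stable under this derivation.
Hence each component of the support is invariant under the local flow.
Applied to the graph, this gives $\xi' = \xi$.

Consider the subset of $T_{\sigma}$ where all monomial generators of the
coordinate ring have absolute value less than a small $\epsilon$.
Its quotient by $\iota$ is identified with a neighborhood of $z$.
In the rest of the proof we consider only points over this neighborhood, where
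$\tilde U$ is identified with $Y^{\circ} \setminus F$.
For a cone $\tau$ of $Y^{\circ}$ or of $Y'^{\circ}$, put
$C(\tau) = \bigcup_{\rho \supset \tau}(\rho + \mathbb{R}\tau)$, where $\rho$
runs over the same fan.
For a simplex of $\Sigma$ or $\Sigma'$, it is the tangent cone along $\tau$ of
the cone over $Q$.
We claim that
\begin{equation}\label{cone}
(x,x') \in \text{Supp}\,\mathcal{Q}, \ x \in O(\tau), \ x' \in O(\tau')
\quad \Longrightarrow \quad C(\tau) = C(\tau').
\end{equation}

A one-parameter subgroup $v \in N$ lies in $C(\tau)$ exactly when $v(t)x$ has
a limit in $Y^{\circ}$ as $t \to 0$.
In that case the path $v(t)x$, $0 < t \le 1$, stays over our neighborhood,
because no monomial on $T_{\sigma}$ grows as $t$ decreases.
After moving $(x,x')$ by a small general element of the torus, we may assume
that the path and its limit avoid $F$.
The support is invariant and proper over $\tilde U$.
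So it contains $(v(t)x,v(t)x')$ for $0 < t \le 1$, as well as a limit point of
this path.
Thus $v \in C(\tau')$.
The claim follows by symmetry.

\vskip 1pc

(6) {\em The contradiction.}
For a complex $\mathcal{F}$ supported on orbits of codimension at least $2$,
let $[\mathcal{F}]$ be its cycle of codimension $2$.
If $\mathcal{G}$ is another such complex with compact support over $z$, then
the Riemann-Roch theorem gives
\begin{equation}\label{euler}
\chi(\mathcal{F},\mathcal{G}) = [\mathcal{F}] \cdot [\mathcal{G}].
\end{equation}

A simplex $\tau$ is interior to $Q$ exactly when $C(\tau) = N_{\mathbb{R}}$.
Let $S$ be one of the $S_i$ or $R_i$.
By (\ref{cone}), $\varphi(S) = [\Phi(\mathcal{O}_S)]$ is an integral
combination of the compact invariant surfaces of $T_{\Sigma'}$.
The resulting homomorphism $\varphi$ commutes with $\iota$, and it preserves
intersection numbers by (\ref{euler}).
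The surface $A$ does not occur in anti-invariant cycles.
So Lemma~\ref{lattice} below, applied to $\kappa \circ \varphi$, gives
\[
\varphi(s) = \pm s'.
\]

Next consider $\Phi(\mathcal{O}_G)$.
We determine the $\tau'$ with $C(\tau') = C(\tau)$ for each of the four
simplices $\tau \in \Sigma$ containing $\tau_0$.
If $\tau$ is the tetrahedron, then $\tau'$ is interior.
If $\tau$ is one of the two triangles, then $C(\tau)$ is a half space.
The plane of $q_1r_{-1}r_0$ contains no other boundary triangle.
The plane of $b_{-1}r_{-1}r_0$ contains only the disjoint one $q_{-1}q_0a_0$.
So $\tau'$ is a triangle.
If $\tau = \tau_0$, then $\tau'$ lies on the line through $\tau_0$.
This line leaves the convex hull of $Q$ at both ends of $\tau_0$, so
$\tau' = \tau_0$.

In particular, for $x \in O(\tau_0)$, the support of $\Phi(\mathcal{O}_x)$ is
a compact subvariety of an affine orbit, and hence is finite.
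So $\Phi(\mathcal{O}_x)$ is a shifted point sheaf, and near $x$ the kernel is
a shifted line bundle on the graph of an open immersion
(\cite{Huybrechts}~Lemma~4.5 and Corollary~6.14).
It follows that
\[
[\Phi(\mathcal{O}_G)] = \pm G' + w,
\]
where $w$ is an integral combination of compact invariant surfaces.
By (\ref{fifteen}), (\ref{onefour}) and (\ref{euler}),
\[
-1 = G \cdot s = (\pm G' + w) \cdot (\pm s') \equiv \pm 4 \pmod{15},
\]
which is absurd.

\vskip 1pc

(7) {\em Higher dimensions.}
Multiply $Y$, $Y'$ and $Z$ by $(\mathbb{P}^1)^{n-4}$, with trivial action of
$\iota$, before choosing $H$ in (3).
The general branch divisor is transversal to all strata, so the birational map
is still toroidal and crepant.
Choose $z$ over the vertex and a general point of $(\mathbb{P}^1)^{n-4}$, let
$t_1,\dots,t_{n-4}$ be coordinates centered at that point, and take $U$ so
small that they are regular on it.
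Steps (4) and (5) apply as before, with the same $4$-dimensional torus.
In (6), multiply all orbits by the new factor, and replace
$\chi(\mathcal{F},\mathcal{G})$ by
$\chi(\mathcal{F},\mathcal{G} \otimes \text{Kos}(t))$, where $\text{Kos}(t)$
is the Koszul complex of the $t_j$.
This pairing is preserved by $\Phi$, because $\Phi$ commutes with
multiplication by each $t_j$.
It is the intersection number on the $4$-dimensional slice, so we reach the
same contradiction.
\end{proof}

\begin{Lem}\label{lattice}
Let $\Lambda$ be the group of integral combinations of the $S_i$ and $R_i$ on
which $\iota$ acts by $-1$.
Every endomorphism of $\Lambda$ which preserves the intersection form sends
$s$ to $\pm s$.
\end{Lem}

\begin{proof}
The elements $e_i = (-1)^i(S_i-S_{i+3})$ and $\rho_i = (-1)^i(R_i-R_{i+3})$
for $i = 0,1,2$ form a basis.
By (\ref{gram}),
\[
\frac 12 \Bigl(\sum_i (n_ie_i+m_i\rho_i)\Bigr)^2
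= 2\Bigl(\sum_i n_i\Bigr)^2 + 2\sum_i (n_i^2-n_im_i+m_i^2).
\]
This form is positive definite, so the endomorphism is bijective.
The vectors of value $2$ are the $\pm \rho_i$.
Their orthogonal complement has the basis $s_i = 2e_i+\rho_i$, and the value
of $\sum k_is_i$ is $8(\sum k_i)^2+6\sum k_i^2$.
Its least non-zero value is $12$, attained exactly at the $s_i-s_j$ with
$i \ne j$.
The vectors orthogonal to all the $\rho_i$ and all the $s_i-s_j$ are the
multiples of $s_0+s_1+s_2 = s$.
\end{proof}

\begin{Rem}
The relations (\ref{R1})--(\ref{R4}) are those of invariant curves on the
$S_i$.
Their sum over all $i$ with the weights $1,2,2,1$ is the trivial relation.
So $Y$ has a numerically trivial effective $1$-cycle disjoint from $F$.
Hence $Y_1$ and $X$ are not projective, and by symmetry neither is $X'$.
\end{Rem}

\section{Threefolds and projective fourfolds}

We need some local terminology for a complete toroidal pair $(V,B)$, where $V$
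may be an algebraic space and may have self-intersections.

A point $x \in V$ has a lattice $N_x$ and a cone $\sigma_x$, whose dimension
is the codimension of the stratum through $x$.
A toroidal $\mathbb{Q}$-Cartier divisor corresponds to the linear function on
$\sigma_x$ whose values at the primitive generators are its coefficients.
If $K_V+B$ is $\mathbb{Q}$-Cartier, let $\phi$ be the function of
$\bar B - B$.
Then $P_x = \sigma_x \cap \{\phi = 1\}$ is a lattice polytope.
Log crepant maps preserve $\phi$.

For a stratum $O$, let $\tilde O$ be the normalization of its closure.
A {\em ruling} of a $2$-dimensional stratum is a morphism
$\tilde O \to \Gamma$ onto a smooth curve which has connected fibers and is
toric locally on $\Gamma$.
The fibers contained in the boundary are called {\em special}.
A {\em toric curve} is the closure of a stratum isomorphic to $\mathbb{G}_m$
(the first kind), or the image of a non-special fiber of a ruling (the second
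kind).
The divisor $K_V+\bar B$ has degree $0$ on toric curves, and on a ruled
stratum it is numerically the pull-back of the log canonical divisor of
$\Gamma$.
Hence we have:

\begin{quote}
(*) If a toric curve on $\tilde O$ dominates the base $\Gamma$ of a ruling,
then $\Gamma = \mathbb{P}^1$ and there are two special fibers, so that
$\tilde O$ is a toric surface.
\end{quote}

In particular, there are only finitely many rulings.

Let $C$ be a toric curve with end points $x$ and $x'$.
The cones $\sigma_x$ and $\sigma_{x'}$ have a facet in common.
The toroidal Cartier divisors along $C$ of degree $0$ identify $N_x$ with
$N_{x'}$, so that the two cones lie on opposite sides of this facet.
A toroidal divisor has positive or negative degree on $C$ according as its
function is strictly convex or strictly concave across the facet.

A toric curve of the first kind is {\em flat} if $K_V+B$ has degree $0$ on it.
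A ruling is {\em flat}, and so are its non-special fibers, if $K_V+B$ has
degree $0$ on all components of all fibers.
A {\em flat surface} is the closure of a $2$-dimensional stratum such that
$\tilde O$ is toric and $K_V+B$ is numerically trivial on it.

\begin{Thm}\label{positive}
Let $f: (X,B) \dashrightarrow (Y,C)$ be a log crepant toroidal birational map
between complete quasi-smooth toroidal pairs of dimension $n$ without
self-intersection.
Assume one of the following.

(1) $n = 4$, and $X$ and $Y$ are projective.

(2) $n \le 3$.

Then there is an equivalence $D(\mathcal{X}) \cong D(\mathcal{Y})$.
\end{Thm}

\begin{proof}
The star subdivision at a lattice point of a simplex $P_x$ is an elementary
log crepant map, and it preserves the hypotheses.
By Theorem~\ref{elementary}, we may assume that the simplices of $X$ and $Y$
have no lattice points except their vertices.
The boundary divisors of both varieties then correspond to the toroidal
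valuations with $\phi = 1$, so $f$ is an isomorphism in codimension $1$.
This settles the case $n \le 2$.
From now on we denote all the boundaries by $B$.

\vskip 1pc

(1) Fix ample Cartier divisors $H$ on $X$ and $L$ on $Y$.
A {\em model} is a proper toroidal algebraic space $V$, with a log crepant
toroidal birational map to $Y$ which is an isomorphism in codimension $1$,
such that the transforms $H_V$ and $L_V$ are $\mathbb{Q}$-Cartier and such
that $V$ is quasi-smooth outside its $0$-dimensional strata.
We define the derived category of a model by choosing regular triangulations
of its non-simplicial polytopes.
It does not depend on this choice, by Lemma~\ref{glue}.

Let $\mu: W \to V$ and $\nu: W \to Y$ be toroidal modifications.
Let $\psi$ be the piecewise linear function of the toroidal divisor
\[
\Psi = \mu^*L_V - \nu^*L.
\]
It vanishes on the rays of $V$.
Since $\nu^*L$ is nef, it is concave on each $\sigma_x$, and hence
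non-negative.
For the same reason, it is strictly concave across the facet of any toric
curve $C$ with $L_V \cdot C < 0$.

Put $D_t = (1-t)H_V+tL_V$.
We say that $V$ is {\em positive} if there is $t_0 < 1$ such that $D_{t_0}$
has positive degree on all flat curves.
The model $X$ is positive.
Given a positive model $V$, we shall show either that $V = Y$, or that there
is a next positive model with the same derived category.

\vskip 1pc

{\em Suppose that $L_V$ is non-negative on all flat curves.}
We show that $\Psi$ is $\nu$-nef.
Convexity passes from a cone to its faces, so it is enough to consider an
invariant curve $\ell$ in a fiber of $\nu$ over a compact stratum $O'$ of $Y$.

If $O'$ is a point, then $\mu(\ell)$ is a point or a flat curve.
If $O'$ is a curve, then $\ell$ is a fiber of a ruling without special fibers,
on a surface which is not toric.
If $\mu$ contracts this surface, then it contracts $\ell$ by (*).
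Otherwise the ruling descends to a flat ruling, as in the proof of
Lemma~\ref{surface}.
If $O'$ is a surface, then the strata of codimension $2$ of $W$ over it are
compact.
They are not contracted by $\mu$, whose fibers on strata are affine.
So $\mu$ contracts $\ell$, by the first paragraph of the proof of
Lemma~\ref{surface} with $V$ and $Y$ exchanged.

Thus $\Psi$ is $\nu$-nef, $\nu$-exceptional and effective, and so $\Psi = 0$.
As $L$ is ample, $V \to Y$ is a morphism.
It is small and $Y$ is quasi-smooth, so $V = Y$.

\vskip 1pc

{\em Suppose that $L_V$ is negative on some flat curve.}
Let $t \in (t_0,1)$ be the smallest number such that $D_t$ has degree $0$ on a
flat curve.
Call a flat curve or a flat surface {\em null} if $D_t$ is numerically trivial
on it.
The divisor $L_V$ is negative on null curves.
Let $E$ be a class, not reduced to a point, of the equivalence relation on $V$
generated by the null curves and null surfaces.

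If the fibers of a ruling are null and a null curve dominates its base, then
the surface is null by (*).
So there are two cases.
Either $E$ is a finite union of null surfaces and null curves of the first
kind, or $E$ is a union of null curves of the second kind on surfaces which
are not null, meeting only at end points.
In the first case take the null curves of the first kind in $E$, and in the
second case take all the null curves in $E$.
Glue the polytopes $P_x$ at their end points along the corresponding facets,
and call the result $\Omega$.
Its dimension is $3$ in the first case and $2$ in the second.

The subset $\Omega^+$ where $\psi > 0$ is locally a convex subset of an affine
space.
As it contains no vertex, this needs proof only along an edge in the first
case.
The polytopes around the edge correspond to a maximal chain of null curves on
a surface $\tilde O$ to which Lemma~\ref{surface} applies.
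If $\tilde O$ is flat, they fill a domain of linearity of the nef divisor
$D_t$, which is convex.
Otherwise the chain lies in a fiber of a ruling, and they fill at most a half
space.

By Lemma~\ref{convex}, $\Omega$ is a subdivision of a convex polytope $P$
whose only lattice points are its vertices.
In particular, the $2$-dimensional faces of $P$ are triangles and
parallelograms.
Let $\sigma$ be the cone over $P$, and let $\Sigma$ be its subdivision.
By Lemma~\ref{chart}, $V$ is isomorphic near $E$ to the product of
$T_{\Sigma}$ with a point or a disc.

In this chart, the fibers of $T_{\Sigma} \to T_{\sigma}$ are the equivalence
classes.
Indeed, the non-trivial fibers other than $E$ correspond to diagonals of
parallelograms, and they are null curves by Lemma~\ref{surface}.
Conversely, a null curve which passes close enough to $E$ lies in $E$ or is
close to a fiber of a ruling contained in $E$.
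So it lies in the chart and is contracted.

The local contractions therefore glue to a small toroidal modification
$\pi: V \to Z$ of compact analytic spaces.
The space $Z$ is Moishezon, hence algebraic (\cite{Artin2}).
Both $K_V+B$ and $D_t$ descend to $Z$.
In a chart, $L_V$ is linearly equivalent to an integral toric divisor, whose
function $g^-$ is concave and not linear.
Let $g^+$ be the largest convex function with the same values at the vertices
of $P$.
The space
\[
V^+ = \text{Proj}_Z \bigoplus_{m \ge 0} \pi_*\mathcal{O}_V(mL_V)
\]
is given by the domains of linearity of $g^+$.
It has the other diagonal in each parallelogram, and it is a model.
Small generic perturbations of $-g^-$ and $g^+$ give triangulations of $V$ and
$V^+$ which are projective locally over $Z$.
So $V$ and $V^+$ have equivalent derived categories by Lemma~\ref{glue}.

To see that $V^+$ is positive, it is enough to test flat curves of the first
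kind and fibers of flat rulings without special fibers.
If such a curve is contracted to a point of $Z$, then $D_t$ is zero and
$L_{V^+}$ is positive on it.
Otherwise it has the same image in $Z$ as a flat curve of $V$ which is not
null, so $D_t$ is positive on it.
Hence $D_{t+\epsilon}$ is positive on all flat curves of $V^+$ for small
$\epsilon > 0$.

\vskip 1pc

{\em The process terminates.}
The lattice points $v$ with $\phi(v) \le 4$ form a finite set of valuations
which is independent of the model.
Consider the non-negative integer
\begin{equation}\label{difficulty}
\sum_{\phi(v) \le 4} \lceil \psi(v) \rceil.
\end{equation}
Passing to $V^+$ subtracts $g^- - g^+$ from $\psi$.
This difference is non-negative, and positive in the interior of $\sigma$.
Let $v$ be the sum of $\dim \sigma$ linearly independent vertices in a maximal
domain of linearity of $g^+$.
Then $\psi(v)$ drops to an integer, because $g^+(v) \in \mathbb{Z}$ and $L$ is
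Cartier on $Y$.
So (\ref{difficulty}) decreases strictly, and (1) is proved.

\vskip 1pc

(2) Let $n = 3$.
The map $f^{-1}$ is an isomorphism outside a finite union $E_Y$ of curves.
Using transversal divisors at general points of these curves, choose a Cartier
divisor $L$ on an analytic neighborhood of $E_Y$ which has positive degree on
each of them.
We use quasi-smooth models $V$ which agree with $Y$ outside $E_Y$, with no
divisor $H$.
The function $\psi$ has the same properties as above, for curves over $E_Y$.

If $\Psi = 0$, then $V = Y$.
Otherwise $\Psi$ is not $\nu$-nef, so there is a curve $C \subset V$ over
$E_Y$ with $L_V \cdot C < 0$.
It is the closure of a stratum.
If $\psi$ vanished on its cone, then $C$ would lift to a curve not contained
in $\Psi$, and $L_V \cdot C$ would be non-negative.
So $C$ is flat by Lemma~\ref{surface}.
By Lemma~\ref{convex}, the triangles at its ends form a parallelogram.
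By Lemma~\ref{chart}, $C$ has an elementary flop.
This flop preserves the derived category and decreases (\ref{difficulty}), so
we reach $Y$ after finitely many flops.
\end{proof}

\begin{Lem}\label{surface}
Let $O$ be a stratum of codimension $2$ in a model, and assume that $\psi$ is
not identically zero on its cone.
If $n = 3$, then its closure is a flat curve.
If $n = 4$, then either its closure is a flat surface, or it has a flat ruling
whose fibers contain all flat curves on $\tilde O$.
\end{Lem}

\begin{proof}
Some invariant curve $\ell$ in a general fiber of $\mu$ over $O$ is not
contracted by $\nu$.
Its end points lie in strata of codimension $2$ of $W$.
We claim that $\nu$ contracts one of them, say $S$.
Suppose not.
The divisor swept out by $\ell$ is $\nu$-exceptional, so $\nu(\ell)$ lies in a
single stratum $O'$ of codimension $2$.
Then $O'$ is covered by complete rational curves on which $K_{O'}$ has degree
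$(K_W+\bar B_W) \cdot \ell = 0$.
This is impossible.

The morphism $\tilde S \to \tilde O$ is a toroidal modification followed by an
\'etale cover of degree at most $2$, which comes from the monodromy on the two
rays of the cone.
If $\tilde S$ is rational, then the cover is trivial, because
$\chi(\mathcal{O}_{\tilde S}) = 1$.
If $\nu(S)$ is a point, then $\tilde S$ is toric and the pull-back of $K_V+B$
is trivial on it, so we are done.

Otherwise $\nu$ gives a ruling of $\tilde S$ on whose fibers this pull-back is
trivial.
If it also has degree $0$ on a horizontal toric curve, then we obtain a flat
surface by (*).
In the remaining case, the flat curves and the curves contracted by $\mu$ lie
in fibers.
So the ruling descends through the modification.
It also descends through a non-trivial cover.
For then the base is irrational, so the involution preserves the ruling, and
it acts freely on the base because the fibers are chains of rational curves.
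\end{proof}

\begin{Lem}\label{convex}
Let $\Omega$ be a connected space obtained from polytopes $P_x$ of a model by
gluing facets in pairs along flat curves on which $L_V$ is negative.
Assume that $\Omega^+ = \{\psi > 0\}$ is locally a convex subset of an affine
space.
Then $\Omega$ is a subdivision of a convex polytope $P$ whose only lattice
points are its vertices.
\end{Lem}

\begin{proof}
The universal cover $\tilde{\Omega}$ of $\Omega^+$ has a developing map to an
affine space.
It is made of copies of the sets $P_x \cap \{\psi > 0\}$, which we call
pieces.
There are finitely many of them up to isomorphism, and the gluing maps
preserve volume.
The function $\psi$ is locally concave and bends along all glued facets.
So a small convex set on which $\psi$ is affine lies in a single piece.

Fix a point where $\psi$ takes its maximum $c_1$.
For $0 < c \le c_1$, let $K_c$ be the component of $\{\psi \ge c\}$ in
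$\tilde{\Omega}$ through this point.
Call $c$ {\em good} if $K_c$ is compact and is developed bijectively onto a
convex set.
The set $K_{c_1}$ is locally convex and lies locally in one piece.
So it lies in one piece, and $c_1$ is good.

If $c$ is good, then the developing map is injective near $K_c$.
For $c'$ slightly smaller than $c$, the set $K_{c'}$ is therefore a compact,
connected and locally convex subset of the affine space.
It is convex by the Tietze-Nakajima theorem, so $c'$ is good.

Suppose that all $c > c_0$ are good, where $c_0 \ge 0$.
The union $K$ of these $K_c$ is convex.
It is bounded, because $\psi$ is positive and concave on it and has a compact
set of maxima.
It is a union of copies of the sets $P_x \cap \{\psi > c_0\}$ with disjoint
interiors, so their number is finite by comparison of volumes.
If $c_0 > 0$, then the closure of $K$ is compact, and it equals $K_{c_0}$ by
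concavity.
Two of its points with the same image are limits of the same segment in $K$,
so they coincide.
Thus $c_0$ is good.

Hence all $c > 0$ are good, and $\tilde{\Omega}$ is a bounded convex set with
finitely many pieces.
The covering group is finite and acts freely on it by affine maps, so it is
trivial.
Let $P$ be the closure of $\tilde{\Omega}$.
A lattice point of $P$ is a vertex of every $P_x$ containing it, and $\psi$
vanishes there.
If it were in the relative interior of a face of $P$ of positive dimension,
then $\psi$ would vanish on that face.
The face would then lie in one $P_x$, a contradiction.
\end{proof}

\begin{Lem}\label{chart}
Let $E$ be a class in part (1) of the proof of Theorem~\ref{positive}, or the
curve $C$ in part (2).
Let $\Sigma$ be the corresponding subdivision of the cone $\sigma$ over $P$,
and put $d = \dim \sigma$.
Then an analytic neighborhood of $E$ in $V$ is isomorphic, with its boundary,
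to a neighborhood of the central fiber of
$T_{\Sigma} \times \mathbb{A}^{n-d} \to T_{\sigma} \times \mathbb{A}^{n-d}$.
\end{Lem}

\begin{proof}
If $d = n$, put $E_0 = E$ and let $\Gamma_0$ be a point.
If $d = n-1$, then $P$ is a parallelogram and $E$ is a single fiber of a
ruling.
In this case let $E_0$ be the family of fibers over a small affine \'etale
neighborhood $\Gamma_0$ in the base.
In both cases the strata of $E_0$ correspond to the cones of $\Sigma$ which
meet the interior of $\sigma$.

Let $M$ be the dual lattice.
An element $m \in M$ defines a toroidal Cartier divisor along $E_0$, which is
trivial on the normalization of each closed stratum.
The space $E_0$ is seminormal, and its poset of strata is contractible because
$\sigma$ is convex.
So the divisor is trivial on $E_0$.
Trivializations for a basis of $M$ define a strict morphism of log spaces
$E_0 \to T_{\Sigma} \times \Gamma_0$.
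It maps each stratum isomorphically onto the corresponding one.
By seminormality, it is an isomorphism onto the reduced fiber $E_1$ over
$\{0\} \times \Gamma_0$.

We extend the inverse $E_1 \to V$ to the formal neighborhood of $E_1$.
Let $\lambda$ be the minimum of the non-zero elements of
$\check{\sigma} \cap M$.
It is a concave function on $\sigma$ which is positive exactly in the
interior.
Let $J_k$ be the ideal spanned, on the chart of a cone $\tau \in \Sigma$, by
the monomials $m$ with $m \ge k\lambda/e$ on $\tau$.
Here $e$ is so large that $J_1$ is the ideal of $E_1$.
We have $J_kJ_l \subset J_{k+l}$, and the $J_k$ are cofinal with the powers of
$J_1$.
The sets $\{m < k\lambda/e\}$ are convex, so the $J_k$ have no higher
cohomology by the usual computation of toric cohomology.
Thus $H^1(J_k/J_{k+1}) = 0$.

The space $V$ is log smooth, and its log tangent bundle is trivial on $E_1$.
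So the obstruction to the $k$-th extension lies in
$H^1(J_k/J_{k+1})^{\oplus n}$ (\cite{Kato}~\S 3), and it vanishes.
The resulting formal morphism is strict and is an isomorphism on log
differentials, hence it is \'etale.
By Grothendieck's existence theorem and Artin's approximation theorem
\cite{Artin1}, we obtain a morphism to $V$ from the part of
$T_{\Sigma} \times \Gamma_0$ over an \'etale neighborhood of the point of
$T_{\sigma} \times \Gamma_0$ below $E$.
It respects the boundaries, and it is \'etale and injective along the fiber.
So it is an open embedding of an analytic neighborhood of the fiber.
\end{proof}

\begin{Lem}\label{glue}
Let $(Z,B)$ be a $4$-dimensional toroidal pair such that $K_Z+B$ is
$\mathbb{Q}$-Cartier and the only lattice points of the $P_z$ are their
vertices.
Then any two small quasi-smooth toroidal modifications of $Z$ which are
projective locally over $Z$ have derived equivalent stacks.
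\end{Lem}

\begin{proof}
Let $Z^{\circ}$ be the complement of the $0$-dimensional strata.
Its only non-simplicial polytopes are parallelograms.
So the birational map is elementary over $Z^{\circ}$, and
Theorem~\ref{elementary} gives an equivalence $F^{\circ}$ there.

At a $0$-dimensional stratum $z$ we have two regular triangulations of $P_z$.
Join their height functions by a general segment.
Its wall crossings in the secondary fan are elementary flops over an \'etale
neighborhood $Z_z$ of $z$, which we choose with a single point over $z$ and no
other $0$-dimensional stratum.
Let $F_z$ be the composite of their equivalences.
The diagonal of a parallelogram is determined by the sign of a linear function
of the heights, so it changes at most once along the segment.
Distinct facets of $P_z$ correspond to disjoint curves in
$Z_z \setminus \{z\}$.
Hence $F_z$ is isomorphic to $F^{\circ}$ over $Z_z \setminus \{z\}$, as a
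functor of dg categories.

The spaces $Z^{\circ}$ and $\coprod_z Z_z$ form an elementary Nisnevich square
over $Z$.
By descent, the dg category of perfect complexes on either stack is the
homotopy fiber product of the corresponding three categories.
So $F^{\circ}$ and the $F_z$ glue to an equivalence.
\end{proof}

\begin{Rem}\label{last}
The factorization of projective toric $K$-equivalences into flops in
\cite{III}~\S 3 uses the assertion that $K_X+B$ is trivial on every wall of
the fan of $X$ which is not a wall of the fan of $Y$.
This fails for the product of an Atiyah flop with $\mathbb{P}^1$.
The curve $\{x\} \times \mathbb{P}^1$, where $x$ is a fixed point on the
flopping curve, comes from such a wall and has negative degree.
The same phenomenon is the reason why the proof above keeps $D_t$ positive
only on flat curves, and has to allow models which are not projective.
\end{Rem}

\end{document}
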